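\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\CC}{{\overline{\mathbb C}}}
\newcommand{\K}{{\hat K}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\Jmin}{{J_{\min}}}
\newcommand{\Jmax}{{J_{\max}}}
\newcommand{\id}{{\mathrm{id}}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Finiteness and rigidity for polynomial semigroups]
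{Finiteness and rigidity for Julia sets of postcritically bounded polynomial semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study semigroups $G$ of complex polynomials whose finite critical values lie in a bounded set and whose Julia set is disconnected. When $G$ is finitely generated and no element of $G$ is conjugate to a power map, we prove a finiteness theorem. Up to polynomial preimages there are only finitely many doubly connected Fatou components and only finitely many exceptional Julia components. Every other Julia component is a single fiberwise Julia set bounding exactly two domains, and the union of all such components has zero area. No hyperbolicity or separation condition is assumed, and the theorem is false for semigroups of monomials. The proof rests on a separation theorem for fiberwise Green functions, valid for every finitely generated polynomial semigroup without power or Chebyshev elements. We also settle a question of Stankewitz and Sumi on an outermost Julia component that contains the Julia set of no generator. It is a round circle if the generators have bounded degree, and in general it can be the boundary of any bounded simply connected domain.
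\end{abstract}

\maketitle

\section{Introduction}

For a single polynomial, the critical orbits are bounded exactly when the Julia set is connected. This equivalence breaks down once the map may be changed at each step. Hinkkanen and Martin \cite{HM} introduced the Julia set of a semigroup to study such systems. Sumi \cite{Su1,Su2} and Stankewitz and Sumi \cite{SS} showed that a polynomial semigroup with bounded postcritical set may have a disconnected Julia set, which then consists of nested continua and contains Cantor families of quasicircles. In this paper we ask how complicated this nested structure can be. We show that for finitely generated semigroups, apart from an explicit exception, it is built from finitely many pieces.

\begin{definition}
A \textbf{polynomial semigroup} $G=\langle h_\lambda:\lambda\in\Lambda\rangle$ is the set of all finite compositions of given polynomials $h_\lambda$, which in this paper always have degree at least two. Its \textbf{Fatou set} $F(G)$ is the largest open subset of $\CC$ on which $G$ is normal, and its \textbf{Julia set} is $J(G)=\CC\setminus F(G)$. We write $J(h)$ and $K(h)$ for the Julia set and the filled Julia set of a single polynomial, and $\K=\K(G)$ for the set of points with bounded $G$-orbit.
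\end{definition}

\begin{definition}
Let $P^*(G)$ be the closure in $\C$ of the set of finite critical values of elements of $G$. We write $G\in\G$ if $P^*(G)$ is bounded, and $G\in\G_{dis}$ if in addition $J(G)$ is disconnected. The semigroup $G$ is \textbf{hyperbolic} if $P^*(G)\cup\{\infty\}\subset F(G)$.
\end{definition}

\begin{definition}
The \textbf{hull} $PH(C)$ of a compact set $C\subset\C$ is the union of $C$ and the bounded components of $\C\setminus C$. We call $C$ \textbf{full} if $PH(C)=C$. For continua $C,C'$ we write $C<C'$ if $C$ lies in a bounded component of $\C\setminus C'$. The set of components of $J(G)$ is denoted by $\J$.
\end{definition}

The following is the basic structure theorem for $\G_{dis}$.

\begin{theorem}[\cite{Su1}; see {\cite[Theorems 1.14, 1.20, Remark 5.4]{SS}}]\label{basic}
Let $G\in\G_{dis}$.
\begin{enumerate}
\item The point $\infty$ lies in a simply connected component of $F(G)$, and every component of $F(G)$ is simply or doubly connected.
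\item $\J$ is totally ordered by $<$, with a least element $\Jmin$ and a greatest element $\Jmax$.
\item If $C\in\J$ and $h\in G$, then $h^{-1}(C)$ is connected and $P^*(G)\subset\K\subset PH(C)$.
\item $\Int\K$ is non-empty and contained in $F(G)$. If $h\in G$ and $J(h)\cap\Jmin=\emptyset$, then $h(\Jmin)\subset\Int\K$.
\end{enumerate}
\end{theorem}

If $G=\langle f_1,\dots,f_m\rangle$, then $J(G)=\bigcup_i f_i^{-1}(J(G))$. When these $m$ sets are disjoint, the components of $J(G)$ correspond to sequences of generators \cite{Su4}. For $m=2$ and $G\in\G_{dis}$ they are always disjoint \cite{Su4,Su5}. For $m\geq3$ they may cross and interlace, and there is no evident reason why new kinds of components and gaps should not appear at every scale. Our main result says that this does not happen.\\

\noindent\textbf{Notation:} Given $G=\langle f_1,\dots,f_m\rangle$, let $\Sigma=\{1,\dots,m\}^{\N}$, with shift $\sigma$. For $x\in\Sigma$ put $f_{x,n}=f_{x_n}\circ\dots\circ f_{x_1}$ and $f_{x,0}=\id$. Let $K_x$ be the set of $z$ for which $(f_{x,n}(z))_n$ is bounded, and let $J_x=\partial K_x$ be the \textbf{fiberwise Julia set}. A \textbf{power map} is a map $z\mapsto z^n$, $n\ge2$. Conjugacies are affine.

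\begin{theorem}\label{finite}
Let $G\in\G_{dis}$ be finitely generated, and suppose that no element of $G$ is conjugate to a power map. Then there are finitely many doubly connected domains $U_1,\dots,U_l$ and finitely many continua $C_1,\dots,C_k$ with the following properties.
\begin{enumerate}
\item Every doubly connected component of $F(G)$ equals $W^{-1}(U_j)$ for some $j$ and some polynomial $W$ with no critical value in $U_j$.
\item Every component $C$ of $J(G)$ satisfies at least one of the following:
\begin{enumerate}
\item $C=W^{-1}(C_j)$ for some $j$ and some polynomial $W$;
\item $C=J_x$ for some $x\in\Sigma$, and $\C\setminus C$ has exactly two components, each with boundary $C$.
\end{enumerate}
\item The union of all components which do not satisfy {\rm(a)} has zero area.
\end{enumerate}
Each $W$ can be chosen so that $A\circ W\in G\cup\{\id\}$ for some polynomial $A$ whose degree is bounded in terms of $G$ alone.
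\end{theorem}

\begin{remark}
The hypothesis is a finite algebraic condition. If some element is conjugate to a power map, then so is a composition of at most $m$ generators (see Step 1 in the proof of Lemma~\ref{left}). The hypothesis holds if each generator has two distinct finite critical points. For generators $z^2+c_i$ it holds exactly when all $c_i\neq0$.
\end{remark}

\begin{remark}
If $G$ is hyperbolic, then each $\CC\setminus K_x$ is a John domain \cite{Su3}. The components in (b) are then locally connected, and hence are Jordan curves. So Theorem~\ref{finite} is a counterpart, for semigroups with arbitrary overlaps, of the description by Pilgrim and Tan \cite{PT} of the Julia components of a geometrically finite rational map. Sumi \cite{Su2} proved that an individual set $J_x$ of the kind occurring in (b) has zero area. Part (3) concerns the union of all of them, which is in general an uncountable union.
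\end{remark}

By part (1), the moduli of the doubly connected Fatou components have the form $M_j/n$ with $n\in\N$, for finitely many numbers $M_j$. This fails if power maps are allowed.

\begin{example}\label{monomial}
Fix an irrational $\tau\in(0.24,0.26)$, and let $E\subset[0,1]$ be the attractor of
\[
\frac{s}{100},\qquad \tau+\frac{s-\tau}{101},\qquad \frac12+\frac{s}{100},\qquad \frac12+\frac{s-\tau}{100},\qquad 1-\frac{1-s}{100}.
\]
To a map $s\mapsto(s+c)/n$ associate the monomial $e^{-c}z^n$. The five monomials generate a hyperbolic $G\in\G_{dis}$ with $J(G)=\{z:\log|z|\in E\}$.

Put $\alpha=100\tau/101$, $\beta=1-\tau$ and $\gamma=\frac12-1.01\tau$. The first two maps show that $100^{-a}(0.01,\alpha)$ and $\tau+101^{-b}(\beta,101\gamma)$ are gaps of $E$ for all $a,b\ge1$. Infinitely many pairs $(a,b)$ satisfy $101^{-b}\beta<100^{-a}\alpha<2\cdot101^{-b}\beta$. For each such pair, the third and fourth maps show that $\frac12+\frac1{100}(101^{-b}\beta,100^{-a}\alpha)$ is a gap of $E$. Its length is a rational multiple of $(1+100^{1-a}101^{b-1})\tau-1$. Hence $F(G)$ has infinitely many doubly connected components with pairwise incommensurable moduli.
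\end{example}

Theorem~\ref{finite} comes from a separation property which requires no assumption on the postcritical set. For $x\in\Sigma$ let
\[
g_x=\lim_{n\to\infty}\frac{\log^+|f_{x,n}|}{\deg f_{x,n}}
\]
be the Green function of $K_x$, and let $\|\cdot\|$ be the supremum norm on $\C$. For real $t\geq1$, let $u_t(x)$ be the first of the maps $f_{x,0},f_{x,1},\dots$ whose degree is at least $t$. Let $T_n$ be the Chebyshev polynomial, given by $T_n(w+1/w)=w^n+w^{-n}$.

\begin{theorem}\label{separation}
Let $G=\langle f_1,\dots,f_m\rangle$ be a polynomial semigroup, no element of which is conjugate to a power map or to some $\pm T_n$. Then there are $\epsilon>0$ and a finite set $\cA$ of non-constant polynomials with the following property. Suppose that $t\geq1$, that $S\subset\Sigma$, and that
\[
\|g_x-g_y\|\leq\epsilon/t\qquad\text{for all }x,y\in S.
\]
Then there is a polynomial $W$ such that $u_t(x)\in\{A\circ W:A\in\cA\}$ for all $x\in S$.
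\end{theorem}

\begin{remark}
The functions $g_x$ form a self-similar set in a space of functions, with contraction ratios $1/\deg f_i$. Theorem~\ref{separation} says that its pieces can come close to each other only through finitely many exact algebraic relations. This is a form of the weak separation property of \cite{LN,Ze}, obtained here without any genericity assumption. For monomials the same set is isometric to an arbitrary self-similar subset of the line with those ratios. The semigroups $\langle z^2,z^3\rangle$ and $\langle T_2,T_3\rangle$ show that both exclusions are needed.
\end{remark}

\begin{remark}
The algebraic part of the proof builds on earlier work. The use of rotations in the B\"ottcher coordinate goes back to \cite{BE}. Dinh \cite{Di} and Pakovich \cite{Pa} studied two polynomials sharing the preimage of a compact set, and our reduction to Ritt's second theorem follows the idea of \cite{Pa}. For the iterates of one polynomial, bounds on decompositions are due to Zieve and M\"uller \cite{ZM}. What we need, and prove, is uniformity over all words in the generators, together with the passage from equality of Green functions to closeness.
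\end{remark}

We next allow infinitely many generators. Then $\Jmax$ need not contain the Julia set of any generator. Stankewitz and Sumi asked whether in this case $\Jmax$ must be a simple closed curve, or at least the common boundary of exactly two complementary domains, and they asked the same about $\Jmin$ (see the Open Question following Theorem 4.9 in \cite{SS}). The answer depends on the degrees of the generators.

\begin{theorem}\label{round}
Let $G=\langle h_\lambda:\lambda\in\Lambda\rangle\in\G_{dis}$ with $\sup_\lambda\deg h_\lambda<\infty$. If $\Jmax$ contains no $J(h_\lambda)$, then $\Jmax$ is a round circle. The same holds for $\Jmin$.
\end{theorem}

\begin{theorem}\label{realize}
Let $X\subset\C$ be compact.
\begin{enumerate}
\item There is $G=\langle h_\lambda:\lambda\in\Lambda\rangle\in\G_{dis}$ such that $X=\Jmax$ and $X$ contains no $J(h_\lambda)$ if and only if $X$ is the boundary of a bounded simply connected domain.
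\item There is such a semigroup with $\Jmin$ in place of $\Jmax$ if and only if $X$ is the boundary of a full continuum with non-empty interior.
\end{enumerate}
In both cases $G$ can be chosen hyperbolic and countably generated.
\end{theorem}

In particular a pseudo-circle and a common boundary of three Lakes of Wada both occur, so in general both parts of the question have a negative answer.

\begin{remark}
We do not describe the exceptional continua $C_j$, which may be as complicated as polynomial Julia sets. We also do not decide whether the components in Theorem~\ref{finite}(2b) are Jordan curves when $G$ is not hyperbolic.
\end{remark}

The paper is organized as follows. Section~\ref{tools} collects the tools. Theorem~\ref{separation} is proved in Section~\ref{pf-sep}. In Section~\ref{pf-finite} we apply it to $\J$ and prove Theorem~\ref{finite}. Section~\ref{pf-ext}, which does not depend on the two sections before it, contains the proofs of Theorems~\ref{round} and~\ref{realize}.

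\section{Background and Tools}\label{tools}

\noindent\textbf{Notation:} We write $\D_r=\{|z|<r\}$ and $G^1=G\cup\{\id\}$. The set of finite critical values of a polynomial $u$ is $CV(u)$, and $\deg_zu$ is the local degree of $u$ at $z$. If $u=A\circ W$ with polynomials $A$ and $W$, we call $W$ a \textbf{right factor} of $u$ of \textbf{index} $\deg A$. For continua $C<C'$ we put $\Ann(C,C')=V\setminus PH(C)$, where $V$ is the component of $\C\setminus C'$ containing $C$.\\

We use the following facts from \cite{HM}. The set $J(G)$ is backward invariant under $G$ and contains each $J(h)$, $h\in G$. It is contained in every closed backward invariant set with at least three points. We also use that $u^{-1}(PH(C))=PH(u^{-1}(C))$ for every non-constant polynomial $u$ and every compact $C$.

\begin{lemma}\label{top}
Let $C,C'\subset\C$ be disjoint continua.
\begin{enumerate}
\item If their hulls meet, then $C<C'$ or $C'<C$.
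\item If $CV(u)\subset PH(C)$, then $u^{-1}(C)$ is connected. If also $C<C'$, then $u^{-1}(C)<u^{-1}(C')$ and $u^{-1}(\Ann(C,C'))=\Ann(u^{-1}(C),u^{-1}(C'))$.
\item Let $K,K'$ be full continua with a common point, and suppose that $\partial K\subset C$, $\partial K'\subset C'$ and $C<C'$. Then $K\subset\Int K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) and the first two claims of (2) are \cite[Lemmas 2.3 and 2.8]{SS}. The component $V$ of $\C\setminus C'$ containing $C$ is simply connected and contains $CV(u)$. So $u^{-1}(V)$ is connected, which gives the last claim of (2). For (3), the connected set $PH(C)$ contains $K$, meets $K'$ and misses $\partial K'$.
\end{proof}

Let $\cF$ be the set of continuous functions $\varphi:\C\to\mathbb R$ for which $\varphi-\log^+|z|$ is bounded. It is a complete metric space with distance $\|\varphi-\psi\|$. A non-constant polynomial $u$ acts on $\cF$ by $u^\sharp\varphi=(\varphi\circ u)/\deg u$. We have $(u\circ v)^\sharp=v^\sharp u^\sharp$ and
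\begin{equation}\label{similarity}
\|u^\sharp\varphi-u^\sharp\psi\|=\|\varphi-\psi\|/\deg u .
\end{equation}

Let $G=\langle f_1,\dots,f_m\rangle$ and $d=\max_i\deg f_i$, so that $t\leq\deg u_t(x)<dt$. Fix $R$ such that $|f_i(z)|>2|z|$ for all $i$ when $|z|\geq R$. By \eqref{similarity}, $f_{x,n}^\sharp\varphi\to g_x$ in $\cF$ for every $\varphi\in\cF$, and the map $x\mapsto g_x$ is continuous. The function $g_x$ vanishes on the full compact set $K_x\subset\D_R$, and is positive and harmonic elsewhere (compare \cite{FS}). For a finite word $w$, let $f_w$ be the corresponding composition, with the first letter applied first. Then
\[
g_{wy}=f_w^\sharp g_y,\qquad K_{wy}=f_w^{-1}(K_y),\qquad J_{wy}=f_w^{-1}(J_y).
\]

If $\varphi\in\cF$ is harmonic near $\infty$, there is a unique conformal germ $\Phi_\varphi(z)=z+O(1)$ at $\infty$ such that $\varphi-\log|\Phi_\varphi|$ is constant. If $\varphi=u^\sharp\psi$ and $u(z)=az^k+\cdots$, then
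\begin{equation}\label{bottcher}
\Phi_\psi\circ u=a\,\Phi_\varphi^{\,k}.
\end{equation}
Here and in Section~\ref{pf-sep}, $\Phi^k$ denotes a power, not an iterate. We write $\Phi_x=\Phi_{g_x}$ and $\Psi_x=\Phi_x^{-1}$. All $g_x$ are harmonic on $\{|z|>R\}$, so each Laurent coefficient of $\Psi_x$ is continuous in $x$.

We need the following classical facts about polynomials. The letter $\ell$ always denotes an invertible affine map.

\begin{theorem}[see \cite{Ri}, {\cite[Chapter 1]{Sc}}, \cite{ZM}]\label{ritt}
\leavevmode
\begin{enumerate}
\item {\rm(L\"uroth)} A subfield of $\C(z)$ generated over $\C$ by non-constant polynomials equals $\C(W)$ for a polynomial $W$, which is a right factor of each of them.
\item {\rm(Ritt)} Suppose that $P\circ A=Q\circ A'$, where $\deg P=\deg A'$ and $\deg Q=\deg A$ are coprime and greater than one. Then $P$ or $Q$ has the form $\ell_1\circ z^n\circ\ell_2$ or $\ell_1\circ T_n\circ\ell_2$.
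\item A polynomial has at most one right factor of a given degree which is monic and vanishes at $0$.
\end{enumerate}
\end{theorem}

Recall also that a polynomial is determined by its monodromy up to $A\mapsto A\circ\ell$. Hence the polynomials of bounded degree with critical values in a given finite set form finitely many classes under this equivalence.

\section{Proof of Theorem~\ref{separation}}\label{pf-sep}

Throughout this section $G$ satisfies the hypothesis of Theorem~\ref{separation}. We first show that no $K_x$ is a disk, an ellipse or a segment, with some room to spare.

\begin{lemma}\label{ellipse}
There is $N\ge2$ such that for no $x\in\Sigma$ do the coefficients of $w^{-2},\dots,w^{-N}$ in $\Psi_x(w)$ all vanish.
\end{lemma}

\begin{proof}
Otherwise compactness of $\Sigma$ gives $x$ with $\Psi_x(w)=w+c+\alpha/w$. Write $f=f_{x_1}=az^k+a_1z^{k-1}+\cdots$. By \eqref{bottcher},
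\begin{equation}\label{joukowski}
f(w+c+\alpha/w)=\Psi_{\sigma x}(aw^k).
\end{equation}
The left side involves only the powers $w^{-k},\dots,w^k$. So $\Psi_{\sigma x}(w)=w+c'+\alpha'/w$ has the same form, and inductively so does every $\Psi_{\sigma^nx}$. The coefficient of $w^{k-1}$ gives $c=-a_1/(ka)$. Thus $c$ is determined by $x_1$, and likewise $c'$ is determined by $x_2$.

We claim that every $v\in CV(f)$ satisfies $(v-c')^2=4\alpha'$. If $\alpha=0$, then $\alpha'=0$ and $v=c'$. If $\alpha\neq0$, write a critical point of $f$ as $w+c+\alpha/w$ and differentiate \eqref{joukowski}. We get $(aw^k)^2=\alpha'$, so the critical value is $c'+2aw^k$, and the claim follows.

Hence $\Psi_{\sigma x}$ is determined by $(x_1,x_2)$, and the sequence $(\Psi_{\sigma^nx})_n$ takes only finitely many values. A repetition gives $h\in G$ and $\Psi(w)=w+c+\alpha/w$, with new constants $c$ and $\alpha$, such that $h(\Psi(w))=\Psi(bw^{n})$, where $n=\deg h$. If $\alpha=0$, then $h$ is conjugate to $z^n$. If $\alpha\ne0$, we may conjugate so that $c=0$ and $\alpha=1$. The symmetry $w\mapsto1/w$ then gives $b=\pm1$, so $h=\pm T_n$. Both cases contradict the hypothesis.
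\end{proof}

Next we treat exact equality of Green functions.

\begin{lemma}\label{equal}
There is an integer $B$ with the following property. Let $t\geq1$, let $(u_j)$ be a family of polynomials with $t\leq\deg u_j<dt$, and let $x^j\in\Sigma$. If the function $\varphi=u_j^\sharp g_{x^j}$ does not depend on $j$, then the $u_j$ have a common right factor whose index in each $u_j$ is at most $B$.
\end{lemma}

\begin{proof}
Let $e$ be the greatest common divisor of the degrees, and let $W$ be given by Theorem~\ref{ritt}(1) for the family $(u_j)$. Then $\deg W$ divides $e$. By \eqref{bottcher}, each $u_j$ is invariant under the germ $\Phi_\varphi^{-1}(e^{2\pi i/e}\Phi_\varphi)$. Hence so is $W$, which is a rational function of the $u_j$. Comparing leading terms shows that $e$ divides $\deg W$. Thus $\deg W=e$, and it remains to bound $\deg u_j/e$.

Take two members $u,v$ of the family, with sequences $x,y$. By the previous paragraph applied to this pair, $u=A\circ W_0$ and $v=A'\circ W_0$, where $a=\deg A$ and $b=\deg A'$ are coprime. Also $A^\sharp g_x=(A')^\sharp g_y=:\psi$. Let $P$ and $Q$ be the polynomial parts of $\Phi_x^{\,b}$ and $\Phi_y^{\,a}$ at $\infty$. By \eqref{bottcher}, each of $P\circ A$ and $Q\circ A'$ equals a non-zero constant times $\Phi_\psi^{\,ab}$, plus a term tending to $0$ at $\infty$. A polynomial tending to $0$ at $\infty$ is zero. So $P\circ A$ is a constant multiple of $Q\circ A'$.

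Suppose that $\min(a,b)\geq N+2$. By Theorem~\ref{ritt}(2) and symmetry, we may assume that $P$ has the form $\ell_1\circ z^b\circ\ell_2$ or $\ell_1\circ T_b\circ\ell_2$. Since $P$ is monic, in both cases there are $c,\alpha\in\C$ such that
\[
P(w+c+\alpha/w)=w^b+\alpha^bw^{-b}+\text{constant}.
\]
Hence $\Phi_x(w+c+\alpha/w)^b=w^b+O(1)$, and so $\Phi_x(w+c+\alpha/w)=w+O(w^{1-b})$. Applying $\Psi_x$ gives $\Psi_x(w)=w+c+\alpha/w+O(w^{1-b})$. This contradicts Lemma~\ref{ellipse}.

So $\min(a,b)\leq N+1$. Since $1/d<a/b<d$, we get $a\leq d(N+1)$. For fixed $u$, the integer $\deg u/e$ is the least common multiple of the numbers $a$ obtained as $v$ varies. It therefore divides $B=(d(N+1))!$.
\end{proof}

We now show that right factors of bounded index leave only finitely many possible cofactors.

\begin{lemma}\label{left}
For each $B$ there is a finite set $\cA$ of polynomials with the following property. For every non-constant polynomial $W$ there is an affine map $\ell$ such that each polynomial $A$ with $\deg A\leq B$ and $A\circ\ell\circ W\in G^1$ belongs to $\cA$.
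\end{lemma}

\begin{proof}
\emph{Step 1.} No composition of $m+1$ generators is totally ramified at a finite point $z$. Indeed, each generator would then be applied at its only finite critical point. Some generator occurs twice, so the orbit of $z$ returns to the same critical point. This gives a composition of at most $m$ generators with a totally ramified finite fixed point, and such a map is conjugate to a power map. Consequently, with $\theta=1-d^{-(m+1)}$, every composition $h$ of $n$ generators satisfies
\begin{equation}\label{local}
\deg_zh\leq\theta^{\lfloor n/(m+1)\rfloor}\deg h\qquad(z\in\C).
\end{equation}

\emph{Step 2.} There is $\eta\in(0,1)$ such that if $u=A\circ W\in G$ and $\deg A\leq B$, then
\begin{equation}\label{many}
\#W^{-1}(y)\geq\eta\deg W\qquad(y\in\C).
\end{equation}
To see this, write $u=h_1\circ\dots\circ h_n$ with generators $h_k$. Let $\nu$ be the probability measure on $u^{-1}(A(y))$ with weights $\deg_zu/\deg u$. The image of $\nu$ under $h_{k+1}\circ\dots\circ h_n$ is the analogous measure for $h_1\circ\dots\circ h_k$. By \eqref{local}, the points which $h_{k+1}\circ\dots\circ h_n$ sends to a critical point of $h_k$ have $\nu$-measure at most $d\theta^{\lfloor k/(m+1)\rfloor}$. Choose $k_0$ so that the sum of these bounds over $k>k_0$ is at most $1/(2B)$. Then $\deg_zu\leq d^{k_0}$ outside a set of $\nu$-measure $1/(2B)$. Since $\nu(W^{-1}(y))=\deg_yA/\deg A\geq1/B$, the set $W^{-1}(y)$ has at least $\deg u/(2Bd^{k_0})$ points. This gives \eqref{many} with $\eta=1/(2Bd^{k_0})$.

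\emph{Step 3.} For a non-constant polynomial $u$, let $\rho_u$ be the measure on $CV(u)$ given by $\rho_u(\{v\})=1-\#u^{-1}(v)/\deg u$. It counts the critical points over $v$ with multiplicity, divided by $\deg u$, and its total mass is $1-1/\deg u$. The chain rule gives
\begin{equation}\label{chain}
\rho_{A\circ W}=\rho_A+\frac{1}{\deg A}A_*\rho_W .
\end{equation}
Let $V_j$ be the finite set of critical values of compositions of at most $j$ generators. Applying \eqref{chain} with $A$ the composition of the outermost $j$ generators of $u$, we get
\begin{equation}\label{tight}
\rho_u(\C\setminus V_j)\leq2^{-j}\qquad(u\in G).
\end{equation}

Suppose that $\deg W\geq4/\eta$ and that $A\circ W\in G$ for some $A$ with $\deg A\leq B$. (If there is no such $A$, there is nothing to prove.) Fix $j$ with $B2^{-j}\leq\eta/4$. By \eqref{chain} and \eqref{tight}, the set $A^{-1}(V_j)$ has $\rho_W$-measure at least $1-\eta/2$. It has at most $B\#V_j$ points, and by \eqref{many} each has mass at most $1-\eta$. So $\rho_W$ has two atoms of mass at least $\delta=\eta/(2B\#V_j)$. Let $\ell$ send them to $0$ and $1$.

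Now let $A$ be any polynomial with $\deg A\leq B$ and $u=A\circ\ell\circ W\in G$. By \eqref{chain}, the points $A(0)$, $A(1)$ and all critical values of $A$ are atoms of $\rho_u$ of mass at least $\delta/B$. By \eqref{tight} they lie in $V_{j'}$, where $j'$ is fixed with $2^{-j'}<\delta/B$. The condition on critical values leaves finitely many classes $\{A_0\circ\ell'\}$. The condition on $A(0)$ and $A(1)$ leaves finitely many $\ell'$ in each class. So $A$ lies in a finite set which does not depend on $W$.

\emph{Step 4.} If $\deg W<4/\eta$, choose $\ell$ so that $\ell\circ W$ is monic and vanishes at $0$. Only finitely many elements of $G^1$ have degree less than $4B/\eta$. By Theorem~\ref{ritt}(3), they give finitely many possibilities for $\ell\circ W$, and hence for $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{separation}]
Take $B$ from Lemma~\ref{equal} and $\cA$ from Lemma~\ref{left}. We may assume that $\cA$ contains $\id$ and that its elements have degree between $1$ and $B$. Consider the finitely many compact sets
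\[
Z_{A,i}=\{A^\sharp g_y:y\in\Sigma,\ y_1=i\}\subset\cF\qquad(A\in\cA,\ 1\leq i\leq m).
\]
By compactness there is $\delta>0$ such that any collection of these sets, all of which meet one set of diameter at most $\delta$, has a common point. Put $\epsilon=\delta/d$.

We argue by induction on $\lceil\log_2t\rceil$. For $t=1$ take $W=\id$. Let $t>1$, let $S$ be as in the theorem, and put $t'=\max(1,t/2)$. By the induction hypothesis there is $W$ such that $u_{t'}(x)=A_x\circ W$ with $A_x\in\cA$, for all $x\in S$. Let $x'$ be obtained from $x$ by deleting the letters used in $u_{t'}(x)$. Then $g_x=W^\sharp A_x^\sharp g_{x'}$. Since $\deg W<dt$, \eqref{similarity} shows that the set $\{A_x^\sharp g_{x'}:x\in S\}$ has diameter at most $\delta$. So there is a function $\varphi$ lying in $Z_{A_x,x_1'}$ for every $x\in S$.

Fix $x\in S$ and write $\varphi=A_x^\sharp g_y$ with $y_1=x_1'$. Since $2t'\geq t$, the map $u_t(x)$ equals either $u_{t'}(x)$ or $f_{x_1'}\circ u_{t'}(x)$. Accordingly,
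\[
W^\sharp\varphi=u_t(x)^\sharp g_y\qquad\text{or}\qquad W^\sharp\varphi=u_t(x)^\sharp g_{\sigma y}.
\]
The left side does not depend on $x$. By Lemma~\ref{equal}, the maps $u_t(x)$, $x\in S$, have a common right factor of index at most $B$. By Lemma~\ref{left}, after composing this factor with an affine map, all cofactors lie in $\cA$.
\end{proof}

\section{The structure of $\J$ and proof of Theorem~\ref{finite}}\label{pf-finite}

In this section $G=\langle f_1,\dots,f_m\rangle$ satisfies the hypotheses of Theorem~\ref{finite}. For $h\in G$ the set $K(h)\supset\K$ has interior, so $h$ is not conjugate to any $\pm T_n$. Thus Theorem~\ref{separation} applies. We fix $\epsilon$, $\cA$ and $B$ as in its proof.

The set $\K=\bigcap_xK_x$ is full and contains the critical values of every $f_{x,n}$. So $K_x=\bigcap_nf_{x,n}^{-1}(\overline{\D}_R)$ is a decreasing intersection of closed Jordan domains. Hence $K_x$ is a full continuum and $J_x$ is a continuum. Near a point of $J_x$ there are both bounded and escaping orbits, so $J_x\subset J(G)$. Let $C(x)\in\J$ be the component containing $J_x$. We call $x$ a \textbf{code} of $C(x)$. Put
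\[
\hat J_x=\bigcap_{n\geq0}f_{x,n}^{-1}(J(G)),\qquad\text{so that}\qquad J_x\subset\hat J_x\subset K_x .
\]

\begin{lemma}\label{codes}
Each $C\in\J$ is the union of the sets $\hat J_x$ over its codes $x$.
\end{lemma}

\begin{proof}
Since $J(G)=\bigcup_if_i^{-1}(J(G))$, the sets $\hat J_x$ cover $J(G)$. It suffices to show that $\hat J_x\subset C(x)$. Suppose that $z\in\hat J_x$ lies in a component $C'\neq C(x)$. As $z\in K_x\subset PH(C(x))$, we have $C'<C(x)$.

Let $C_n\in\J$ contain $f_{x,n}(z)$. The connected set $f_{x,n}^{-1}(C_n)$ lies in $C'$, so $f_{x,n}^{-1}(\K)\subset PH(C')$. Let $\varphi\in\cF$ be the Green function of a closed disk in $\K$. Then each $f_{x,n}^\sharp\varphi$ is harmonic on $\C\setminus PH(C')$, and hence so is the limit $g_x$. But $g_x$ is non-negative and vanishes on $J_x$, which lies in this domain. The minimum principle gives a contradiction.
\end{proof}

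Call a letter $i$ \textbf{inner} if $J(f_i)\subset\Jmin$, and \textbf{outer} otherwise. If $i$ is inner, the connected set $f_i^{-1}(\Jmin)$ contains $J(f_i)$ and so lies in $\Jmin$. If $y$ has only inner letters, it follows that $\hat J_y$ meets $\Jmin$, so $C(y)=\Jmin$.

If $i$ is outer, then $f_i(PH(\Jmin))\subset\Int\K$. This follows from Theorem~\ref{basic}(4) and the maximum principle, because the components of $\Int\K$ are simply connected. Fix a Jordan domain $\Delta\supset PH(\Jmin)$ such that $f_i(\Delta)\subset\Int\K$ for all outer $i$, and put
\[
\Omega=\D_{2R}\setminus\K,\qquad L=\overline{\D}_R\setminus\Delta .
\]
Then $\Omega$ is a bounded domain and $L$ is a compact subset of it. Each $f_i:f_i^{-1}(\Omega)\to\Omega$ is a covering map, and $f_i^{-1}(\Omega)\subset\Omega$. This inclusion is relatively compact when $i$ is outer. So lifting by any generator does not increase hyperbolic length in $\Omega$, and lifting by an outer generator decreases it by a definite factor. We obtain:
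\begin{itemize}
\item[$(*)$] If $x$ has infinitely many outer letters, then the lifts under $f_{x,n}$ of paths of bounded hyperbolic length in $\Omega$ have Euclidean length tending to $0$.
\end{itemize}
We call $n$ an \textbf{outer time} of $x$ if $x_{n+1}$ is outer. The next lemma is essentially due to Sumi \cite{Su2}. We include the short proof.

\begin{lemma}\label{cofrontier}
If $x$ has infinitely many outer letters, then $\hat J_x=J_x$, and $\Int K_x$ is a domain with boundary $J_x$. Also $f_{x,n}(J_x)\subset L$ at every outer time $n$.
\end{lemma}

\begin{proof}
For each outer time $n$, the set $\Delta_n=f_{x,n}^{-1}(\Delta)$ is a domain with $\K\subset\Delta_n\subset K_x$. So all $\Delta_n$ lie in one component $V$ of $\Int K_x$. They miss $\hat J_x$, because $f_{x,n+1}(\Delta_n)\subset F(G)$.

Let $z\in K_x\setminus\bigcup_n\Delta_n$. At each outer time, $f_{x,n}(z)\in L$. Every point of $L$ can be joined, by paths of bounded hyperbolic length in $\Omega$, to a point of $\Delta$ and to a point of modulus greater than $R$. Lifting these paths and using $(*)$, we see that $z$ lies in $\overline V$ and in the closure of $\C\setminus K_x$. Hence $\Int K_x=V$ and $\hat J_x\subset J_x=\partial V$.
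\end{proof}

We now describe the finitely many model sets. Let $s\subset\cA$ be non-empty. A polynomial $W$ is \textbf{adapted} to $s$ if $A\circ W\in G^1$ for all $A\in s$. We call $s$ \textbf{admissible} if such a $W$ exists, and in that case we put
\[
X_s=\bigcup_{A\in s}A^{-1}(J(G)).
\]
In particular $X_{\{\id\}}=J(G)$.

\begin{lemma}\label{model}
Let $W$ be adapted to $s$.
\begin{enumerate}
\item The components of $X_s$ are totally ordered, and the hull of each contains $CV(W)$. Their preimages under $W$ are continua in $J(G)$, in the same order.
\item If $C\in\J$ and $C\subset W^{-1}(X_s)$, then $C=W^{-1}(C')$ for a component $C'$ of $X_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Backward invariance gives $W^{-1}(X_s)\subset J(G)$. The set $X_s$ is the union of the continua $A^{-1}(C)=W((A\circ W)^{-1}(C))$, with $A\in s$ and $C\in\J$. The hull of such a continuum contains $A^{-1}(\K)$, which contains both $W(\K)$ and $CV(W)$. So (1) follows from Lemma~\ref{top}(1) and (2). For (2), let $C'$ be the component containing $W(C)$. Then $W^{-1}(C')$ is a connected subset of $J(G)$ containing $C$.
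\end{proof}

\begin{definition}
A \textbf{block} of $X_s$ is a component of $X_s$ or the union of two consecutive components. The \textbf{width} of a block $P$ is the diameter in $\cF$ of
\[
\{A^\sharp g_y:\ A\in s,\ y\in\Sigma,\ A^{-1}(J_y)\subset P\}.
\]
\end{definition}

\begin{lemma}\label{wide}
For each admissible $s$ and each $\delta>0$, only finitely many blocks of $X_s$ have width greater than $\delta$.
\end{lemma}

\begin{proof}
Suppose not. A component lies in at most three blocks, so there is a strictly monotone sequence of pairwise disjoint blocks $P_n$ of width greater than $\delta$. Assume that it is increasing; the other case is symmetric. Choose functions $\varphi_n,\varphi_n'$ in the set defining the width of $P_n$, with $\|\varphi_n-\varphi_n'\|>\delta$. By compactness we may assume that $\varphi_n\to\varphi$ and $\varphi_n'\to\varphi'$ in $\cF$.

Let $W$ be adapted to $s$. Each function $A^\sharp g_y$ is the Green function of $A^{-1}(K_y)$. This set is a full continuum containing $W(\K)$, and its boundary is the continuum $A^{-1}(J_y)$. By Lemma~\ref{top}(3) and monotonicity of Green functions, $\varphi_n\geq\varphi'_{n+1}$ and $\varphi_n'\geq\varphi_{n+1}$. Hence $\varphi=\varphi'$, a contradiction.
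\end{proof}

\begin{proposition}\label{positive}
There is a finite list of blocks $P'$ of the sets $X_s$ such that every block of $J(G)$ of positive width equals $W^{-1}(P')$, for some $P'\subset X_s$ in the list and some $W$ adapted to $s$.
\end{proposition}

\begin{proof}
Let $P$ be a block of $J(G)$ of width $\omega>0$. If $\omega>\epsilon$, take $s=\{\id\}$, $W=\id$ and $P'=P$. Otherwise apply Theorem~\ref{separation} with $t=\epsilon/\omega$ to the set $S$ of codes of the components in $P$. We get $u_t(x)=A_x\circ W$ for $x\in S$, where $\deg W\geq t/B$. Put $s=\{A_x:x\in S\}$.

By Lemma~\ref{codes}, $P\subset W^{-1}(X_s)$. By Lemma~\ref{model}, $P=W^{-1}(P')$, where $P'$ is a union of one or two components of $X_s$. If there are two, they are consecutive, since a component between them would pull back to a continuum of $J(G)$ between the two components of $P$. So $P'$ is a block.

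For $x\in S$, let $x'$ be obtained by deleting the letters used in $u_t(x)$. Then $g_x=W^\sharp A_x^\sharp g_{x'}$ and $A_x^{-1}(J_{x'})=W(J_x)\subset P'$. By \eqref{similarity}, the width of $P'$ is at least $\omega\deg W\geq\epsilon/B$. There are finitely many admissible $s$, so Lemma~\ref{wide} completes the proof.
\end{proof}

\begin{lemma}\label{zero}
Let $C\in\J$ have width zero. Then either $C=u^{-1}(\Jmin)$ for some $u\in G^1$, or every code $x$ of $C$ has infinitely many outer letters and satisfies $C=J_x$.
\end{lemma}

\begin{proof}
All codes of $C$ have the same set $K_x$. If all of them have infinitely many outer letters, the claim follows from Lemmas~\ref{codes} and~\ref{cofrontier}.

Suppose instead that $C$ has a code $wy$, where $y$ has only inner letters. Then $C$ contains the connected set $f_w^{-1}(\Jmin)$. So $wy'$ is a code of $C$ for every code $y'$ of $\Jmin$. Hence all codes $y'$ of $\Jmin$ have the same set $K_{y'}=K_0$. In particular $K_0=K(f_i)$ for every inner $i$. The outer generators map $K_0\subset PH(\Jmin)$ into $\K\subset K_0$. So $K_0$ is forward invariant under $G$, and $K_0=\K$. By Lemma~\ref{codes}, $\Jmin\subset K_0$. Since $\Int\K\subset F(G)$, we get $\Jmin=\partial K_0$.

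It follows that $\hat J_x=J_x$ whenever $x$ has only finitely many outer letters. By Lemma~\ref{cofrontier} this holds for all other $x$ as well. So Lemma~\ref{codes} gives $C=J_{wy}=f_w^{-1}(\Jmin)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}, parts {\rm(1)} and {\rm(2)}]
Let $U$ be a doubly connected component of $F(G)$. Its inner and outer boundaries lie in components $C_-$ and $C_+$ of $J(G)$ which are separated by a Jordan curve in $U$. So $C_-<C_+$ and $U=\Ann(C_-,C_+)$. Thus $C_-\cup C_+$ is a block, and its width is positive. By Proposition~\ref{positive}, $C_\pm=W^{-1}(C_\pm')$, where $C_-'\cup C_+'$ belongs to a finite list. By Lemmas~\ref{model} and~\ref{top}(2), $U=W^{-1}(\Ann(C_-',C_+'))$, and $W$ has no critical value in $\Ann(C_-',C_+')$. This proves (1).

Let $C_1,\dots,C_k$ consist of $\Jmin$ and the connected blocks in the list. A component of positive width satisfies (a), by Proposition~\ref{positive}. A component of width zero satisfies (a) or (b), by Lemmas~\ref{zero} and~\ref{cofrontier}. This proves (2). The final assertion of the theorem holds by construction.
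\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}, part {\rm(3)}]
Let $Y$ be the union of those components of width zero all of whose codes have infinitely many outer letters. By Lemmas~\ref{wide} and~\ref{zero}, only countably many components are not in $Y$, so $Y$ is a Borel set. All of these other components satisfy (a). It therefore suffices to show that no point of $Y$ is a Lebesgue density point of $Y$.

Since $J(G)$ is disconnected, $F(G)$ has a doubly connected component $U=\Ann(C_-,C_+)$. Let $y^\pm$ be codes of $C_\pm$. Then $U\subset\Int K_{y^+}\setminus K_{y^-}\subset\Omega$. Let $M$ be the diameter of $\{g_x:x\in\Sigma\}$, and fix $r\in\N$ with $2^{-r}M\leq\epsilon/2$. For each admissible $s$, each $A\in s$ and each word $v$ of length $r$, choose a closed disk
\[
D(s,A,v)\subset(f_v\circ A)^{-1}(U)
\]
which is either contained in $\Int X_s$ or disjoint from $X_s$. This is possible because $\partial X_s$ is nowhere dense. There are finitely many of these disks.

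Let $z\in Y$, say $z\in J_x$ with $J_x$ a component in $Y$. Let $n$ be an outer time of $x$. Put $t=\deg f_{x,n}$ and
\[
S=\{y\in\Sigma:\|g_y-g_x\|\leq\epsilon/(2t)\}.
\]
Theorem~\ref{separation} gives $u_t(y)=A_y\circ W$ for $y\in S$. Put $s=\{A_y:y\in S\}$ and $A=A_x$, so that $f_{x,n}=A\circ W$. Let $v=x_{n+1}\dots x_{n+r}$, $w=x_1\dots x_{n+r}$ and $D=D(s,A,v)$. We claim that
\begin{equation}\label{hole}
W^{-1}(D)\cap Y=\emptyset .
\end{equation}

If $D\subset\Int X_s$, then $W^{-1}(D)\subset\Int J(G)$. The components in $Y$ have empty interior, so \eqref{hole} holds. Suppose that $D\cap X_s=\emptyset$ and that a component $J_y\subset Y$ meets $W^{-1}(D)$. Then $J_y$ meets
\[
f_w^{-1}(U)\subset\Int K_{wy^+}\setminus K_{wy^-}.
\]
The component $J_y$ has width zero, so it is different from both $C(wy^-)$ and $C(wy^+)$. It is comparable with each of them, and Lemma~\ref{top}(3) forces $K_{wy^-}\subset K_y\subset K_{wy^+}$. Hence $g_{wy^+}\leq g_y\leq g_{wy^-}$. Both bounds are within $M/\deg f_w\leq\epsilon/(2t)$ of $g_x$, so $y\in S$. But then $J_y\subset u_t(y)^{-1}(J(G))\subset W^{-1}(X_s)$, a contradiction. This proves \eqref{hole}.

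The set $A^{-1}(\Omega)=W(f_{x,n}^{-1}(\Omega))$ is a domain, because $f_{x,n}^{-1}(\Omega)$ is a Jordan domain with a full compact set removed. It contains $D$ and no critical value of $W$. By Lemma~\ref{cofrontier}, $W(z)$ lies in its compact subset $A^{-1}(L)$. Cover $A^{-1}(L)$ by finitely many domains $N'\supset D$, each relatively compact in a simply connected domain $N\Subset A^{-1}(\Omega)$. We fix these covers in advance, one for each triple $(s,A,v)$.

Choose $N'\ni W(z)$, and let $\beta$ be the univalent branch of $W^{-1}$ on $N$ with $\beta(W(z))=z$. By the Koebe distortion theorem, $\beta(D)$ contains a disk of radius $c\diam\beta(N')$, where $c>0$ does not depend on $n$. This disk misses $Y$ by \eqref{hole}, and it lies within distance $\diam\beta(N')$ of $z$. Finally, $\diam\beta(N')\to0$ as $n\to\infty$ through outer times, by $(*)$. So $z$ is not a density point of $Y$.
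\end{proof}

\section{Proof of Theorems~\ref{round} and~\ref{realize}}\label{pf-ext}

In this section $h^j$ denotes an iterate. We use the following results from \cite{SS}.

\begin{theorem}[{\cite[Theorem 4.9, Corollary 2.18, Lemma 4.27]{SS}}]\label{quoted}
Let $G=\langle h_\lambda:\lambda\in\Lambda\rangle\in\G_{dis}$, and suppose that $X\in\{\Jmin,\Jmax\}$ contains no $J(h_\lambda)$.
\begin{enumerate}
\item If $X=\Jmax$, then $X$ is the boundary of the component of $\C\setminus X$ containing $\Jmin$. If $X=\Jmin$, then $X$ is the boundary of the unbounded component of $\C\setminus X$.
\item Every neighborhood of $X$ contains some $J(h_\lambda)$.
\item Every sequence of elements of $G$ of bounded degree has a subsequence of constant degree which converges to a polynomial of that degree.
\end{enumerate}
\end{theorem}

The key to Theorem~\ref{round} is that a non-circular Julia set cannot be pushed to one side of itself by a small change of the polynomial. Producing a flow from maps close to the identity is an idea used by Levin \cite{Le} for symmetries of Julia sets. Here only a one-sided invariance is available.

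\begin{proposition}\label{push}
Let $h$ be a polynomial of degree at least two with no critical point in $J(h)$. Let $E\subset\C$ be closed, with $h^{-1}(E)=E$ and $\partial E=J(h)$. Suppose that polynomials $h_n\neq h$ of the same degree converge to $h$ and satisfy $h_n(E)\subset E$. Then $J(h)$ lies in a circle or a line.
\end{proposition}

\begin{proof}
Passing to a subsequence, write $h_n=h+\epsilon_nq_n$, where $0<\epsilon_n\to0$ and $q_n$ converges to a non-zero polynomial $q$. Let $p$ be a repelling periodic point of $h$, of period $k$ and multiplier $\mu$. We show that $\mu$ is real.

The backward orbit of $p$ is infinite, so there are $a$ and $j\geq1$ with $h^j(a)=p$ and $q(a)\neq0$. Let $\beta$ be the local inverse of $h^j$ with $\beta(p)=a$. The maps $\theta_n=h^{j-1}\circ h_n\circ\beta$ are defined on a fixed neighborhood of $p$, and they send points of $E$ to points of $E$. Uniformly near $p$,
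\[
\theta_n(z)=z+\epsilon_n\bigl(\xi(z)+o(1)\bigr),
\]
where $\xi$ is holomorphic and $\xi(p)=(h^{j-1})'(h(a))\,q(a)\neq0$.

Let $\chi$ be the entire function with $\chi(\mu w)=h^k(\chi(w))$, $\chi(0)=p$ and $\chi'(0)=1$. The closed set $E'=\chi^{-1}(E)$ satisfies $\mu E'=E'$ and $0\in\partial E'$. Let $w\in E'$ and $t>0$, and let $l$ be large. Apply $\chi^{-1}\circ\theta_n\circ\chi$ to the point $\mu^{-l}w$ exactly $\lfloor t|\mu|^{-l}/\epsilon_n\rfloor$ times. For large $n$ the orbit stays within $O(|\mu|^{-l})$ of $0$. Letting $n\to\infty$ and then multiplying by $\mu^l$, we obtain a point of $E'$ of the form
\[
w+t(\mu/|\mu|)^l\bigl(\xi(p)+O(|\mu|^{-l})\bigr).
\]
Hence $E'+t\zeta\xi(p)\subset E'$ for every $t>0$ and every limit point $\zeta$ of the sequence $(\mu/|\mu|)^l$. If $\mu$ is not real, these limit points form a subgroup of the unit circle with at least three elements. Sums of the vectors $t\zeta\xi(p)$ then fill the plane, so $E'=\C$. This contradicts $0\in\partial E'$.

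Thus all repelling multipliers of $h$ are real. By a theorem of Eremenko and van Strien \cite{EvS}, a rational map with this property is a Latt\`es map or has its Julia set in a circle of $\CC$. A polynomial is not a Latt\`es map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{round}]
Let $X$ be the component in question, and put $V=\C\setminus PH(X)$. By Theorem~\ref{quoted} there are generators $h_n$ of one degree, converging to a polynomial $h$ of that degree, such that $J(h_n)$ lies within distance $1/n$ of $X$. We show that $h$ has a completely invariant bounded Fatou component $U$ with $\partial U=X$. We also show that $h_n(E)\subset E$ for large $n$, where $E=\C\setminus U$ or $E=\overline U=K(h)$.

\emph{The case $X=\Jmax$.} Let $U$ be the component of $\C\setminus X$ containing $\Jmin$, so that $\partial U=X$, and put $E=\C\setminus U$. The hulls of all other elements of $\J$ lie in $U$. In particular $K(h_n)\subset U$. The continuum $h_n^{-1}(X)$ is not contained in $X$, for otherwise $X$ would contain $J(h_n)$. So it lies in another element of $\J$, and $h_n^{-1}(PH(X))\subset U$. That is, $h_n(E)\subset V\subset E$. In the limit, $h(E)\subset\overline V\subset E$.

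Any $z\in U$ can be joined to $\K$ by a path in $U$, and this path misses $J(h_n)$ for large $n$. So $z\in K(h_n)$ and $h_n(z)\in U$ for large $n$. Hence $h(\overline U)\subset\overline U$, and $\overline U\subset K(h)$.

The iterates of $h$ omit $U$ on the unbounded domain $V$, so $V$ lies in the basin of infinity of $h$. Therefore $h(\partial U)\subset K(h)\cap\overline V\subset J(h)$, and so $\partial U\subset J(h)$. Thus $U$ is a Fatou component of $h$. It is completely invariant because $h^{-1}(U)\subset U$.

\emph{The case $X=\Jmin$.} Put $E=PH(X)$, so that $\partial E=X$. By Theorem~\ref{basic}(4) and the maximum principle, the continuum $h_n(E)$ lies in a single component of $\Int E$. Hence $h(E)\subset E$ and $E\subset K(h_n)\cap K(h)$.

Any $z\in V$ can be joined to $\infty$ by a path in $V$. So for large $n$ we have $z\notin K(h_n)$, and thus $h_n(z)\in V$. Hence $h(\overline V)\subset\overline V$. The iterates of $h$ on $V$ omit $\Int E$, so $V$ lies in the basin of infinity of $h$, and $E=K(h)$.

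Pick $p\in\Int E$, and let $U$ be the component of $\Int E$ containing $h(p)$. For large $n$ we have $h_n(p)\in U$, and hence $h_n(E)\subset U$. Therefore $E=h(E)\subset\overline U$. So $U=\Int K(h)$ is completely invariant and $\partial U=X$.

In both cases $J(h)=\partial U=X$, since $U$ is a completely invariant Fatou component. In particular $h_n\neq h$. By the Riemann--Hurwitz formula, the simply connected domain $U$ contains all finite critical points of $h$. Proposition~\ref{push} shows that $X$ lies in a circle or a line. As $X$ bounds a bounded domain, it is a round circle.
\end{proof}

For Theorem~\ref{realize} we approximate curves by lemniscates, as Lindsey \cite{Li} and Lindsey and Younsi \cite{LY} did in approximating shapes by Julia sets. With infinitely many generators the approximation becomes exact.

\begin{lemma}\label{shape}
Let $O\subset\C$ be a non-empty bounded open set with $0\notin\overline O$ which is a union of Jordan curves surrounding $0$. Then there is a countably generated hyperbolic $G\in\G$ such that $J(G)=\overline O$ and the Julia set of each generator lies in $O$.
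\end{lemma}

\begin{proof}
Choose $r,R>0$ with $\overline O\subset\{2r<|z|<R\}$. Let $D$ be an open disk with center $a\in O$, and let $\gamma\subset O$ be a Jordan curve through $a$ surrounding $0$. Let $\Phi$ map the exterior of $\gamma$ conformally onto $\{|w|>1\}$, fixing $\infty$. Choose $1<t_0<t_1<t_2<t_3$ with $t_3$ so close to $1$ that $\{1<|\Phi|\leq t_3\}\subset O$ and $D$ meets $\{|\Phi|>t_3\}$.

Let $p_n$ be the polynomial part of the power $(\Phi/t_2)^n$. By Cauchy's formula on $\{|\Phi|=t_0\}$, the function $p_n-(\Phi/t_2)^n$ and its derivative are $O((t_0/t_2)^n)$, uniformly on $\{|\Phi|\geq t_1\}$. On this set $|\Phi'|$ is bounded below. So for large $n$ the polynomial $h_D=p_n$ has the following properties:
\begin{itemize}
\item it has no critical point in $\{|\Phi|\geq t_1\}$;
\item $|h_D|<r$ on and inside the curve $\{|\Phi|=t_1\}$, by the maximum principle;
\item $|h_D|>2R$ on $\{|\Phi|\geq t_3\}$.
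\end{itemize}
Thus $CV(h_D)\subset\D_r$, $h_D(\D_{2r})\subset\D_r$ and $h_D(\{|z|\geq R\})\subset\{|z|>2R\}$. Also $h_D^{-1}(\{r\leq|z|\leq2R\})\subset O$, and hence $J(h_D)\subset O$. The disk $D$ contains a point with bounded orbit and a point outside $K(h_D)$, so it meets $J(h_D)$.

Let $G$ be generated by the maps $h_D$, where $D$ runs over the disks with rational radius and rational center in $O$. Then $P^*(G)\subset\overline{\D}_r\subset F(G)$ and $\infty\in F(G)$. So $G\in\G$ is hyperbolic. The set $\overline O$ is backward invariant, and it is the closure of $\bigcup_DJ(h_D)$. Hence $J(G)=\overline O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realize}]
The conditions are necessary by Theorem~\ref{quoted}(1), since $PH(\Jmin)$ contains $\K$, which has interior.

Conversely, let $X=\partial U$ with $U$ bounded and simply connected. After a translation, $0\in U$. Let $\chi:\D_1\to U$ be conformal with $\chi(0)=0$, take a strictly increasing sequence $0<s_k\to1$, and put
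\[
O=\bigcup_k\chi(\{s_{2k}<|w|<s_{2k+1}\}).
\]
The curves $\chi(\{|w|=s\})$ converge to $X$ in the Hausdorff metric as $s\to1$. So the components of $\overline O$ are $X$ and a sequence of closed annuli in $U$. The semigroup given by Lemma~\ref{shape} therefore lies in $\G_{dis}$ and has $\Jmax=X$. The Julia sets of its generators lie in $O$, and so they miss $X$.

If $X=\partial K$ for a full continuum $K$ with interior, translate so that $0\in\Int K$. Then apply the same argument to the exterior conformal map of $K$, with radii decreasing to $1$. This gives $\Jmin=X$.
\end{proof}

\end{document}
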